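\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}

\title{Uniqueness of Yang--Mills--Higgs theory\\ and local flatness of curved gauge theories}
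\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\small
\noindent\emph{2020 Mathematics Subject Classification:} 70S15, 70S05 (Primary), 53D17, 58A20, 70S10 (Secondary)

\noindent\emph{Key words:} curved gauge theory, gauge symmetry, Lie algebroid, Noether identities, Utiyama theorem, Yang--Mills--Higgs theory

\begin{abstract}
We classify the Lorentz invariant Lagrangians $L(\phi,d\phi,A,dA)$ of scalar fields and 1-forms, in dimension at least four, whose kinetic terms are positive and whose field equations have no hidden constraints. We assume no group, no ansatz for the gauge transformations and no expansion in a coupling constant. Near any constant configuration, a smooth change of fields turns such a Lagrangian into a Yang--Mills theory for a compact Lie algebra, coupled to scalar and massive vector fields, up to a Chern--Simons term and an exact form. In particular, every curved Yang--Mills--Higgs theory with positive kinetic terms is locally flat. Lastly, we construct a curved theory with an indefinite kinetic term that cannot be flattened near any point.
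\end{abstract}
\normalsize

\section{Introduction}

Since the work of Utiyama \cite{Ut}, the construction of a gauge theory has started with the choice of a Lie group. His theorem then determines the invariant Lagrangians, and the reduction theory of Castrill\'on L\'opez and Rodr\'iguez Abella \cite{CR} carries the variational principle to the quotient by a Lie group bundle. Neither result says whether the group had to be there, that is, whether every consistent interaction of vector and scalar fields is of this kind.

There is much perturbative evidence that it is. The Yang--Mills structure has been derived from a polynomial ansatz \cite{OP}, from tree unitarity \cite{CLT}, and order by order in a deformation of the free theory \cite{Wa,BHT}. Formal deformations of Abelian vector fields coupled to nonlinear scalars are analyzed in \cite{BBHJLR}. Nevertheless, Kotov and Strobl \cite{KS}, building on \cite{MS}, found exact gauge invariant Lagrangians in which the Lie algebra is replaced by a Lie algebroid with a curved connection. In these \emph{curved Yang--Mills--Higgs theories} the structure constants depend on the scalar fields, and the scalar metric may have no isometries. Fischer \cite{Fi} observed that the curvature changes under redefinitions of the fields. He proved that it can be removed locally for Lie algebra bundles and for tangent bundles, and he found global obstructions (see also \cite{FJKS}). As far as we know, the local problem has remained open for a general anchor, whose rank may jump, as it does in the Higgs mechanism. The relation between these theories and gauge reduction is one of the questions raised in \cite{CR}.

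This article gives an exact answer for first order theories. Let $L(\phi,d\phi,A,dA)$ be any smooth Lorentz invariant Lagrangian with positive kinetic terms, in dimension $n\geq4$. We ask only that differentiating the field equations once produces no new equation of second order. This is necessary for every 2-jet that solves the equations to come from a local solution. The main result, Theorem \ref{thm:main}, says that this holds if and only if, after a local change of fields,
\[
L\,v=l(z,Dz,w,Dw,F)\,v+\mathrm{CS}_P(\cA)+d\gamma .
\]
Here $v$ is the volume form, $\cA$ is a connection for a compact Lie algebra $\fk$, $F$ is its curvature, the scalars $z$ and the massive vector fields $w$ lie in orthogonal representations of $\fk$, and $l$ is $\fk$-invariant. Thus the Lie algebra, which is a hypothesis of Utiyama's theorem, becomes part of the conclusion. As a consequence, all positive curved Yang--Mills--Higgs theories are locally flat (Corollary \ref{cor:curved}).

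The paper is organized as follows. Section \ref{sec:prelim} contains the definitions. In Section \ref{sec:consistency} we show that consistency yields a gauge symmetry, and that an overdetermined system of finite type fixes its dependence on the derivatives of the fields. In Section \ref{sec:geometry} we deduce that the symmetry is governed by the geometry of \cite{KS}. We use the language of Weil algebras, which goes back to H.~Cartan \cite{Ca} and is applied to curved theories in \cite{FJKS}. Section \ref{sec:flat} removes the curvature. Linearization by Euler-like vector fields is taken from \cite{BLM}, and the use of a compatible metric to linearize has a precedent in \cite{dHF}. The new point is that the covariant field strength lifts the radial vector field to an infinitesimal change of fields that preserves the gauge symmetry. The main theorem is proved in Section \ref{sec:main}. Finally, Section \ref{sec:examples} flattens the example of \cite{KS} and shows that the theorem fails in dimension three and for indefinite kinetic terms.

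The classification is local in the space of values of the fields, which is unavoidable in view of the global examples of \cite{Fi}. It does not cover interactions with higher derivatives, which the cohomological methods of \cite{BBHJLR} allow at the formal level. These, together with spinors and $k$-forms, are natural subjects for future work.

In the following, all maps are smooth and repeated indices are summed. Total derivatives are denoted by $D_\mu$, and commutators of derivations are graded. A Lie algebra is \emph{compact} if it has an invariant positive definite inner product. Neighborhoods are shrunk without further mention.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lagrangians of scalar fields and 1-forms}

Let $X=\R^n$, $n\geq4$, with a constant metric $\langle\cdot,\cdot\rangle$ of any signature and volume form $v$, and let $V=(\R^n)^*$. The fields are a map $\phi$ from $X$ to an open set $M\subset\R^m$ and 1-forms $A^1,\dots,A^r$ on $X$. We write $u=(\phi,A)$, with values in $\cU=\R^m\oplus V^r$, and we denote its derivatives by $u_\mu,u_{\mu\nu},\dots$ The values of $(\phi,A,d\phi,dA)$ form the space
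\[
\cJ=M\times V^r\times V^m\times(\textstyle\bigwedge^2V)^r\ni(\phi,A,p,f).
\]
We put $\zeta=(p,f)$ and fix a point $o=(\phi_0,0,0,0)$. A \emph{Lagrangian} is a function $L$ on a neighborhood of $o$ that is invariant under $\mathfrak{so}(V)$. The constant field $(\phi_0,0)$ need not be a solution.

The invariant tensors of $\mathfrak{so}(V)$ are generated by the metric and the volume form \cite{We}. Hence the terms quadratic in $\zeta$ of the Taylor series of $L$ at $(\phi,0,0,0)$ are
\begin{equation}\label{eq:kinetic}
-\tfrac12g_{ij}(\phi)\langle p^i,p^j\rangle-\tfrac12\kappa_{ab}(\phi)\langle f^a,f^b\rangle,
\end{equation}
plus a combination of the $f^a\wedge f^b/v$ when $n=4$.

\begin{definition}
The Lagrangian is \emph{regular} if the symmetric matrices $g(\phi_0)$ and $\kappa(\phi_0)$ are invertible, and \emph{positive} if they are positive definite.
\end{definition}

In signature $(-,+,\dots,+)$ this is positivity of the kinetic energy. Let $E=\partial L/\partial u-D_\mu(\partial L/\partial u_\mu)$ be the Euler--Lagrange expression. It takes values in $\cU^*$ and has components $E_i$, $E^\nu_a$. Since $L$ involves the derivatives of $A$ only through $dA$, the expression
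\begin{equation}\label{eq:div}
D_\nu E^\nu_a=D_\nu J^\nu_a,\qquad J^\nu_a=\partial L/\partial A^a_\nu,
\end{equation}
is of second order.

\begin{definition}
The Lagrangian is \emph{consistent} if, over some neighborhood of $o$, every 2-jet satisfying $E=0$ extends to a 3-jet satisfying $D_\mu E=0$ for all $\mu$.
\end{definition}

\begin{definition}
A \emph{gauge symmetry} of $L$ is a family of variations
\begin{equation}\label{eq:gauge}
\delta_\epsilon u=(0,d\epsilon)+\epsilon^aQ_a,\qquad\epsilon\in C^\infty(X,\R^r),
\end{equation}
such that $\int\delta_\epsilon L\,v=0$ for every local field and every $\epsilon$ compactly supported in its domain. The $Q_a$ are arbitrary $\cU$-valued functions on a jet space of finite order, defined over a neighborhood of $o$.
\end{definition}

By integration by parts, \eqref{eq:gauge} is a gauge symmetry if and only if the \emph{Noether identities} hold:
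\begin{equation}\label{eq:noether}
D_\nu E^\nu_a=Q_a\cdot E .
\end{equation}

\subsection{Wedge polynomials and changes of fields}

Let $W=\bigoplus_jW^j$ be the free graded commutative algebra over $W^0=C^\infty(M)$ on generators $d\phi^i$, $A^a$ of degree one and $dA^a$ of degree two, with the obvious differential $d$. We call its elements \emph{wedge polynomials}. An element of $W^j$ defines a function $\cJ\to\bigwedge^jV$. For $j\leq n$ this function determines the element, as one sees by polarizing and evaluating on $j$ independent covectors.

A \emph{change of fields} is a substitution
\[
\phi'=\Psi(\phi),\qquad A'^a=\Lambda^a_b(\phi)A^b+\lambda^a_i(\phi)\,d\phi^i,
\]
where $\Psi$ is a local diffeomorphism and $\Lambda$ is invertible. Its inverse has the same form. It induces a local diffeomorphism of $\cJ$, and it amounts to a new choice of generators of $W$.

Let $\iota_1,\dots,\iota_r$ be derivations of $W$ of degree $-1$ with $\iota_aA^b=\delta^b_a$. They are determined by arbitrary functions $\rho,\omega,C$ of $\phi$ through
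\[
\iota_ad\phi^i=\rho^i_a,\qquad\iota_adA^b=\omega^b_{ai}\,d\phi^i+C^b_{ac}A^c .
\]
Put $\cL_a=[d,\iota_a]$. The operator
\begin{equation}\label{eq:cartan}
\delta_\epsilon=\epsilon^a\cL_a+d\epsilon^a\wedge\iota_a
\end{equation}
commutes with $d$, and it is the action on wedge polynomials of the variation
\begin{equation}\label{eq:natural}
\delta_\epsilon\phi^i=\epsilon^a\rho^i_a,\qquad
\delta_\epsilon A^b=d\epsilon^b+\epsilon^a\left(\omega^b_{ai}\,d\phi^i+C^b_{ac}A^c\right).
\end{equation}
We call such variations \emph{natural}. Let $\cI$ be the $W^0$-module spanned by the $\iota_a$. For $s=(s^a(\phi))$ we write $\iota_s=s^a\iota_a$ and $\cL_s=[d,\iota_s]=s^a\cL_a+ds^a\wedge\iota_a$, and we identify $s$ with $\iota_s\in\cI$. The substitution $\epsilon^a=\epsilon's^a(\phi)$ turns \eqref{eq:cartan} into $\epsilon'\cL_s+d\epsilon'\wedge\iota_s$. Thus a change of frame of $\cI$ is a reparametrization of the same variations.

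\begin{definition}
A natural variation is \emph{ordinary} if $\delta_\epsilon A=d\epsilon+[A,\epsilon]$ and $\delta_\epsilon\phi=-\epsilon\cdot\phi$ for an $r$-dimensional Lie algebra acting on $M$. It is \emph{flat near $\phi_0$} if it becomes ordinary after a change of fields and a change of frame of $\cI$ near $\phi_0$.
\end{definition}

\subsection{Standard models}\label{sec:standard}

Let $\fk$ be a compact Lie algebra with orthogonal representations $T$ and $N$. The Lie algebra $\mathfrak g=\fk\ltimes T$ acts on $T\oplus N$ by the Euclidean motions $(\xi,t)\cdot(y,z)=(\xi y+t,\xi z)$. The fields of the corresponding \emph{standard model} are the scalars $(y,z)$ and a $\mathfrak g$-valued 1-form $(\cA,B)$, with the ordinary gauge transformations. Put
\begin{gather*}
w=dy+\cA y+B,\qquad Dw=dw+\cA\wedge w,\\
Dz=dz+\cA z,\qquad F=d\cA+\tfrac12[\cA,\cA].
\end{gather*}
Then $(y,dy,\cA,z,Dz,w,Dw,F)$ are coordinates on $\cJ$. In terms of the parameters $\xi$ and $\eta=-\xi y-t$, the gauge transformations read
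\begin{equation}\label{eq:standard}
\delta y=\eta,\qquad\delta z=-\xi z,\qquad\delta w=-\xi w,\qquad\delta\cA=d\xi+[\cA,\xi].
\end{equation}
In physical terms, $\fk$ is the unbroken algebra, $y$ are the Goldstone fields and $w$ are the massive vector fields in the unitary gauge. For an invariant polynomial $P$ on $\fk$, we denote by $\mathrm{CS}_P(\cA)\in W$ the Chern--Simons form, which satisfies $d\,\mathrm{CS}_P(\cA)=P(F)$.

\section{Consistency and gauge symmetry}\label{sec:consistency}

Throughout this section, $L$ is a regular Lagrangian.

\subsection{The Noether identities}

Write $E=\sigma^{\mu\nu}u_{\mu\nu}+(\text{first order terms})$, where $\sigma^{\mu\nu}=\sigma^{\nu\mu}:\cU\to\cU^*$ are symmetric maps that depend on the point of $\cJ$. For $k\in V$ put $\sigma(k)=\sigma^{\mu\nu}k_\mu k_\nu$. By \eqref{eq:kinetic}, at the point $o$ we have
\begin{equation}\label{eq:symbol}
\sigma(k)(\chi,b)=\Big(\langle k,k\rangle\,g\chi,\ \kappa\big(\langle k,k\rangle b-\langle k,b\rangle k\big)\Big),\qquad(\chi,b)\in\R^m\oplus V^r,
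\end{equation}
where $V^*$ is identified with $V$. The terms $f^a\wedge f^b$ do not contribute.

\begin{lemma}\label{lem:symbol}
At every point of $\cJ$ near $o$, the following statements hold:
\begin{enumerate}[(i)]
\item If $q\in\cU$ and $\sigma(k)q=0$ for all $k$, then $q=0$.
\item A linear map $q:V\to\cU$ satisfies $\sigma(k)q(k)=0$ for all $k$ if and only if $q(k)=(0,k\otimes c)$ for a fixed $c\in\R^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $\sigma(k)$ always contains $\{(0,k\otimes c):c\in\R^r\}$, because $k\wedge k=0$. By \eqref{eq:symbol}, equality holds at $o$ for a non-null covector $k_0$. By semicontinuity of the rank, it holds at all points near $o$ and for all $k$ near $k_0$. This gives $(i)$. In $(ii)$ it shows that the scalar components of $q(k)$ and the 2-forms $k\wedge q^a(k)$ vanish for $k$ in an open set, and hence for all $k$. An endomorphism of $V$ that preserves every line is a scalar.
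\end{proof}

\begin{proposition}\label{prop:noether}
The Lagrangian is consistent if and only if it has a gauge symmetry. In that case there is exactly one gauge symmetry whose coefficients $Q_a$ are functions on $\cJ$, and these are $\mathfrak{so}(V)$-equivariant. The coefficients of any other gauge symmetry agree with them where $E=0$.
\end{proposition}

\begin{proof}
The equations $D_\mu E=0$ are affine in the third derivatives. By Lemma \ref{lem:symbol}$(ii)$, the only combinations of them in which the third derivatives cancel are $c^aD_\nu E^\nu_a$. Hence $L$ is consistent if and only if $D_\nu J_a^\nu$ vanishes on all 2-jets with $E=0$. This is implied by \eqref{eq:noether}.

Conversely, the 2-jets over a point of $\cJ$ form an affine space, on which $E$ and $D_\nu J^\nu_a$ are affine. By Lemma \ref{lem:symbol}$(i)$, $E$ maps this space onto $\cU^*$. An affine function that vanishes on $E^{-1}(0)$ is therefore equal to $Q_a\cdot E$ for a unique $Q_a\in\cU$, which depends smoothly on the point of $\cJ$. Equivariance follows from uniqueness. If $\tilde Q_a$ also satisfies \eqref{eq:noether}, differentiate $(\tilde Q_a-Q_a)\cdot E=0$ with respect to $u_{\mu\nu}$ at a jet with $E=0$, and apply Lemma \ref{lem:symbol}$(i)$.
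\end{proof}

We call this gauge symmetry \emph{canonical}. By \eqref{eq:div} and \eqref{eq:noether}, it satisfies
\begin{equation}\label{eq:K}
\delta_\epsilon L=D_\mu(\epsilon^aK^\mu_a),\qquad K_a^\mu=J_a^\mu+Q_a\cdot\frac{\partial L}{\partial u_\mu},
\end{equation}
and the $K_a$ are equivariant functions on $\cJ$.

\subsection{Rigidity of the gauge transformations}

We now find two linear systems for the $Q_a$. Given a value $u_0$ of the undifferentiated fields and a function $\Phi$ on $\cJ$, let $\Phi^0(\zeta)=\Phi(u_0,\zeta)$. The Euler--Lagrange expression of $L^0$ is $E^0=(\sigma^{\mu\nu})^0u_{\mu\nu}$. We say that a $\cU$-valued function $Q$ on $\cJ$ is \emph{admissible} if $Q^0\cdot E^0$ is a total divergence for every $u_0$.

\begin{lemma}\label{lem:frozen}
Near $o$, the second derivatives $\partial_\zeta\partial_\zeta Q$ of an admissible function are linear combinations of the components of $Q$ and $\partial_\zeta Q$, with smooth coefficients.
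\end{lemma}

\begin{proof}
We freeze $u_0$ and omit the superscript on $Q$ and $\sigma$. The Euler--Lagrange operator annihilates $Q\cdot E^0$, that is,
\[
D_\mu D_\nu(\sigma^{\mu\nu}Q)-D_\lambda\left(\frac{\partial(\sigma^{\mu\nu}Q)}{\partial u_\lambda}\cdot u_{\mu\nu}\right)=0.
\]
Set the third derivatives of $u$ to zero and let $H=\partial_\zeta\partial_\zeta Q$. We obtain an identity of quadratic forms in the $u_{\mu\nu}$. It says that $\mathcal S(H)$ is linear in $Q$ and $\partial_\zeta Q$, where
\[
\mathcal S(H)=\sigma^{\mu\nu}H(D_\mu\zeta,D_\nu\zeta)-H\Big(D_\lambda\zeta,\frac{\partial\zeta}{\partial u_\lambda}\Big)\cdot E^0 .
\]
The linear map $\mathcal S$ depends smoothly on the point of $\cJ$. It is enough to show that it is injective at $o$, and for this we may complexify.

Suppose that $\mathcal S(H)=0$ at $o$. For $j=1,2$ take a null covector $k_j\neq0$ and $e_j=(\chi_j,b_j)\in\cU_{\mathbb C}$ with $\langle k_j,b_j\rangle=0$. Put $\zeta_j=(k_j\otimes\chi_j,k_j\wedge b_j)$ and
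\[
u_{\mu\nu}=t_1k_{1\mu}k_{1\nu}e_1+t_2k_{2\mu}k_{2\nu}e_2.
\]
Then $E^0=0$ and $D_\mu\zeta=t_1k_{1\mu}\zeta_1+t_2k_{2\mu}\zeta_2$. The coefficient of $t_1t_2$ in $\mathcal S(H)$ gives
\[
2\sigma^{\mu\nu}k_{1\mu}k_{2\nu}\,H(\zeta_1,\zeta_2)=0.
\]
Let $c=\langle k_1,k_2\rangle$. Up to the invertible factors $g$ and $\kappa$, the map $2\sigma^{\mu\nu}k_{1\mu}k_{2\nu}$ is multiplication by $2c$ on scalars, and it is $b\mapsto2cb-\langle k_1,b\rangle k_2-\langle k_2,b\rangle k_1$ on covectors. If $c\neq0$, the latter map equals $c$ on the span of $k_1,k_2$ and $2c$ on its orthogonal complement. Thus $H(\zeta_1,\zeta_2)=0$ when $c\neq0$, and by continuity also when $c=0$.

The vectors $\zeta_j$ span the whole space of the variable $\zeta$. Indeed, null covectors span $V_{\mathbb C}$, and the 2-forms $(e\pm ie')\wedge e''$, with $e,e',e''$ orthonormal, span $\bigwedge^2V_{\mathbb C}$. Hence $H=0$.
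\end{proof}

Suppose now that $L$ is consistent, and let $\delta_a$ be the canonical variation whose parameter is the $a$-th constant basis vector. For a function $\Phi$ on $\cJ$ we have $\delta_\epsilon\Phi=\epsilon^a\delta_a\Phi+\partial_\mu\epsilon^a\,Y^\mu_a\Phi$, where
\[
Y^\mu_a=\frac{\partial}{\partial A^a_\mu}+Q_a\cdot\frac{\partial}{\partial u_\mu}.
\]
We regard the $Y_a^\mu$ as vector fields on $\cJ$. Together with the $\partial_\zeta$, they form a frame on each fiber $\{\phi=\text{const}\}$.

\begin{lemma}\label{lem:commutator}
Each $Q=Q_b$ satisfies
\begin{equation}\label{eq:Y}
Y^\mu_aQ^i=0,\qquad Y^\mu_aQ^e_\nu=\delta^\mu_\nu\,c^e_a
\end{equation}
for some functions $c^e_a$, where $Q^i$ and $Q^e_\nu$ are the components of $Q$ in $\R^m$ and $V^r$.
\end{lemma}

\begin{proof}
We have $[\delta_\epsilon,\delta_b]u=\partial_\mu\epsilon^a\,Y^\mu_aQ_b+\epsilon^a(\delta_aQ_b-\delta_bQ_a)$. By \eqref{eq:K}, $[\delta_\epsilon,\delta_b]L$ is the divergence of $\delta_\epsilon K_b-\epsilon^a\delta_bK_a$, which vanishes outside the support of $\epsilon$. Integrating by parts,
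\[
D_\mu\left(Y^\mu_aQ_b\cdot E\right)=(\delta_aQ_b-\delta_bQ_a)\cdot E.
\]
The right-hand side is of second order. The third order terms on the left must cancel, which means that $\sigma(k)(k_\mu Y_a^\mu Q_b)=0$ for all $k$. We conclude by Lemma \ref{lem:symbol}$(ii)$.
\end{proof}

\begin{theorem}[Rigidity]\label{thm:rigidity}
The canonical gauge symmetry of a regular consistent Lagrangian is natural.
\end{theorem}

\begin{proof}
Fix $b$, and let $Q^{(1)}$ be the Taylor polynomial of degree one of $Q_b$ in the variables $(A,p,f)$. As $n\geq4$, there are no invariant tensors of rank one or three, and those of rank two are multiples of the metric. By equivariance,
\[
Q^{(1)}=\left(\rho^i(\phi),\ \omega^e_i(\phi)p^i+C^e_c(\phi)A^c\right).
\]
We must show that $\Delta=Q_b-Q^{(1)}$ vanishes.

The terms of \eqref{eq:noether} that contain $u_{\mu\nu}$ give $Q_b^0\cdot E^0=D_\nu(J^\nu_b)^0$, so $Q_b$ is admissible. So is $Q^{(1)}$. Indeed, after freezing, $\rho$, $\omega$ and $CA$ are constants. The components of $E^0$ are divergences, and $\partial_\nu\phi^i\,(E^0)^\nu_e=D_\nu\big(\phi^i(E^0)^\nu_e\big)$ because $D_\nu(E^0)^\nu_e=0$. Moreover, $Q^{(1)}$ satisfies \eqref{eq:Y}, with $c^e_a=\omega^e_iQ^i_a+C^e_a$. Therefore $\Delta$ is admissible and satisfies \eqref{eq:Y}. From now on, $c^e_a$ denotes the functions corresponding to $\Delta$.

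We work on a fiber $\{\phi=\text{const}\}$. Given $\lambda$, choose $\mu\neq\lambda$. Since $Y^\lambda_{a'}\Delta^e_\mu=0$, we have, with no sum over $\mu$,
\[
Y^\lambda_{a'}c^e_a=Y^\lambda_{a'}Y^\mu_a\Delta^e_\mu=[Y^\lambda_{a'},Y^\mu_a]\Delta^e_\mu.
\]
So all the derivatives $YY\Delta$ are linear combinations of derivatives of $\Delta$ of order at most one. By Lemma \ref{lem:frozen}, so are the $\partial_\zeta\partial_\zeta\Delta$. Among any three vector fields of the frame $\{Y,\partial_\zeta\}$, two are of the same type, and we may apply those two first at the cost of lower order terms. Hence all third derivatives of $\Delta$ are linear combinations of derivatives of order at most two. It follows that the 2-jet of $\Delta$ satisfies a homogeneous linear ordinary differential equation along each ray from the origin.

At the origin, the 1-jet of $\Delta$ vanishes by construction, and hence so do $YY\Delta$ and $\partial_\zeta\partial_\zeta\Delta$. The functions $c^e_a=\frac1nY^\mu_a\Delta^e_\mu$ are $\mathfrak{so}(V)$-invariant, and there are no invariant linear forms on $V$ or $\bigwedge^2V$. So their differentials vanish at the origin, and by \eqref{eq:Y} so does $\partial_\zeta Y\Delta$. The initial value of the 2-jet is zero, whence $\Delta=0$.
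\end{proof}

Thus a regular consistent Lagrangian determines a module $\cI$. It does not depend on the choice of fields, in the following sense.

\begin{lemma}\label{lem:intrinsic}
Suppose that, after a change of fields, the regular Lagrangian $L$ has a natural gauge symmetry, given by derivations $\iota'_a$. Then $L$ is consistent and the $\iota'_a$ form a frame of $\cI$.
\end{lemma}

\begin{proof}
Put $q^b_a=\iota'_aA^b$. In the original fields, the symmetry is $\delta\phi=\epsilon^a\iota'_ad\phi$, $\delta A^b=d(\epsilon^aq_a^b)+\epsilon^a\iota'_adA^b$. Integration by parts gives
\[
q^b_a\,D_\nu E^\nu_b=(\iota'_ad\phi,\ \iota'_adA)\cdot E.
\]
Suppose that $c^aq^b_a(\phi_0)=0$. The 1-forms $\iota'_adA^b$ vanish at $o$, and $E$ takes all values over $o$. Hence $c^a\iota'_ad\phi=0$ at $\phi_0$. Then $c^a\iota'_a$ annihilates $W^1$ at $\phi_0$, and applying it to $A'^b$ gives $c=0$. So $q$ is invertible. Multiplying the identity by $q^{-1}$ we obtain \eqref{eq:noether}, and the uniqueness in Proposition \ref{prop:noether} gives $\iota'_a=q^b_a\iota_b$.
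\end{proof}

\section{Geometry of the gauge symmetry}\label{sec:geometry}

In this section $L$ is regular and consistent, with canonical gauge symmetry \eqref{eq:natural}. We assign weight one to $A$, $p$ and $d\epsilon$, and weight two to $f$. For a function $\Phi$, we denote by $\Phi_j$ the part of weight $j$ of its Taylor series in these variables.

\subsection{Separation of the topological term}

\begin{lemma}\label{lem:K}
The $(n-1)$-forms $K_a=K^\mu_a\,i_{\partial_\mu}v$ defined by \eqref{eq:K} belong to $W^{n-1}$.
\end{lemma}

\begin{proof}
Since the symmetry is natural, $D_\mu K^\mu_a=\delta_aL$ is a function on $\cJ$. It contains neither $u_{\mu\nu}$ nor the symmetric part of $\partial_\mu A_\nu$. This means that $k_\mu\partial_UK_a^\mu=0$ whenever the direction $U$ is given by $k$ in one of the variables $p^i$, $A^b$, or by $k\wedge k'$ in one of the variables $f^b$.

Take directions $U_1,\dots,U_j$ of this kind, built from covectors $k_1,\dots,k_s$, where $s$ is the total weight. At any point, the multilinear form
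\[
(k_0,k_1,\dots,k_s)\mapsto k_{0\mu}\,\partial_{U_1}\cdots\partial_{U_j}K^\mu_a
\]
vanishes when $k_0$ equals one of the other arguments. The transpositions $(0\,i)$ generate the symmetric group, so the form is alternating. It vanishes for $s\geq n$, and therefore $K_a$ is a polynomial in $(A,p,f)$. At $(\phi,0,0,0)$ the form is $\mathfrak{so}(V)$-invariant. So it is zero unless $s=n-1$, in which case it is a multiple of the determinant. Taylor's formula gives the result.
\end{proof}

\begin{proposition}\label{prop:split}
We have $L\,v=\ell\,v+\tau$, where $\delta_\epsilon\ell=0$, $\tau\in W^n$ and $\iota_ad\tau=0$. Moreover, $\ell_2$ and $\ell_4$ are built from the metric without the volume form, and $\ell$ has the same matrices $g$, $\kappa$ as $L$.
\end{proposition}

\begin{proof}
The polynomials of weight $n$ form a completely reducible $GL(V)$-module, which is a sum of quotients of $(V^*)^{\otimes n}$. Its isotypic component of type $\bigwedge^nV^*$ consists of the wedge polynomials of degree $n$ divided by $v$. Let $\Alt\Phi$ be the projection of $\Phi_n$ onto this component. We use the same definition for functions that also depend on $\epsilon$ and $d\epsilon$.

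A natural variation preserves weights and is $GL(V)$-equivariant, so it commutes with $\Alt$. By Lemma \ref{lem:K}, $\delta_\epsilon L=d(\epsilon^aK_a)/v$ is fixed by $\Alt$. Put $\tau=(\Alt L)\,v$ and $\ell=L-\Alt L$. Then $\delta_\epsilon\ell=0$ and $\delta_\epsilon\tau=d(\epsilon^aK_a)$. Comparison with \eqref{eq:cartan} gives $\iota_a\tau=K_a$ and $\cL_a\tau=dK_a$, whence $\iota_ad\tau=0$.

An invariant of weight at most four can contain the volume form only if both $n$ and the weight equal four. Those terms are wedge polynomials, and they are exactly the terms removed by $\Alt$, since the others are even under reflections.
\end{proof}

\subsection{The Lie algebroid}

Put $\Theta^i=d\phi^i-\rho^i_aA^a$, so that $\iota_a\Theta^i=0$. Let $\cH^1\subset W^1$ be the module spanned by the $\Theta^i$, with the inner product $(\Theta^i,\Theta^j)=g^{ij}$. We write $\rho_a=\rho^i_a\partial_i$.

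\begin{proposition}\label{prop:covariant}
There are elements $G^a\in dA^a+W^1W^1$ with $\iota_bG^a=0$ and with the following property. Let $\cH^2$ be the module that they span, with the inner product $(G^a,G^b)=\kappa^{ab}$. Then the $\cL_a$ preserve $\cH^1$ and $\cH^2$, and on both modules
\begin{equation}\label{eq:metric}
\rho_a(\beta,\beta')=(\cL_a\beta,\beta')+(\beta,\cL_a\beta').
\end{equation}
\end{proposition}

\begin{proof}
Since $\delta_\epsilon$ preserves weights, $\delta_\epsilon\ell_2=\delta_\epsilon\ell_4=0$. The function $\ell_2$ is a quadratic form in $(\Theta,A)$. The terms in $d\epsilon$ of its variation show that it does not depend on $A$, so $\ell_2=-\frac12g_{ij}\langle\Theta^i,\Theta^j\rangle$. Write $\cL_a\Theta^i\equiv t^i_{ab}A^b$ modulo $\cH^1$. The terms of $\delta_a\ell_2$ that contain $A$ give $g_{ij}t^j_{ab}=0$, whence $t=0$. The remaining terms say that $g_{ij}\Theta^i\otimes\Theta^j$ is invariant, which is \eqref{eq:metric} on $\cH^1$.

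The function $\ell_4$ is a combination of terms $\langle f^a,f^b\rangle$, $\langle f^a,\beta\wedge\beta'\rangle$ and $\langle\beta,\beta'\rangle\langle\beta'',\beta'''\rangle$, with the $\beta$'s in $W^1$. Completing the square,
\[
\ell_4=-\tfrac12\kappa_{ab}\langle G^a,G^b\rangle+\ell'(\phi,A,p),\qquad G^a\in dA^a+W^1W^1.
\]
We use $(\phi,A,p,G)$ as coordinates on $\cJ$. Write $\cL_aG^b\equiv\nu^b_a$ modulo $\cH^2$, with $\nu_a^b\in W^1W^1$. The variation of $\ell'$ does not contain $G$. So the terms of $\delta_\epsilon\ell_4$ that are linear in $G$ give
\[
\kappa_{bc}\langle G^b,\ \epsilon^a\nu^c_a+d\epsilon^a\wedge\iota_aG^c\rangle=0.
\]
Hence $\nu^c_a=0$ and $\iota_aG^c=0$. The terms quadratic in $G$ give \eqref{eq:metric} on $\cH^2$.
\end{proof}

The algebra $W$ is freely generated by $A$, $\Theta$ and $G$, and in these generators $\iota_a=\partial/\partial A^a$. Consequently $[\iota_s,\iota_t]=0$, and
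\begin{equation}\label{eq:I}
\cI=\{\text{derivations of degree $-1$ that annihilate $\cH^1$ and $\cH^2$}\}.
\end{equation}
On $\cH^1$ and $\cH^2$ we have $\cL_s=s^a\cL_a$. Hence \eqref{eq:metric} holds for every $\cL_s$, with $\rho(s)=s^a\rho_a$ in place of $\rho_a$.

\begin{corollary}
The formula $\iota_{[s,t]_\cI}=[\cL_s,\iota_t]$ makes $\cI$ the space of sections of a Lie algebroid over $M$ with anchor $\rho$, and $[\cL_s,\cL_t]=\cL_{[s,t]_\cI}$.
\end{corollary}

\begin{proof}
By \eqref{eq:I}, $[\cL_s,\iota_t]\in\cI$. Taking the commutator with $d$ gives the last formula. The identity $[d,[\iota_s,\iota_t]]=0$ gives skew-symmetry. The Leibniz rule and the Jacobi identity follow from those for derivations.
\end{proof}

For any function $\mathcal V$ on $M$ with $\rho_a\mathcal V=0$, the Lagrangian
\begin{equation}\label{eq:curved}
-\tfrac12g_{ij}\langle\Theta^i,\Theta^j\rangle-\tfrac12\kappa_{ab}\langle G^a,G^b\rangle-\mathcal V(\phi)
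\end{equation}
is invariant under \eqref{eq:natural}. These are the curved Yang--Mills--Higgs theories of \cite{KS}, where $\omega$ is the connection on the Lie algebroid. We have thus shown that the gauge transformations postulated there are the most general ones for regular Lagrangians.

\section{Flattening}\label{sec:flat}

In this section $L$ is positive and consistent.

\subsection{An infinitesimal dilation of the fields}

The anchor of a Lie algebroid defines a singular foliation (see, for example, \cite{Fe}). Thus there is a small embedded ball $S$ through $\phi_0$ whose tangent space at each point is spanned by the $\rho_a$. Let $q=\dim S$. The normal exponential map of $g$ gives coordinates $(y^\alpha,z^j)$ centered at $\phi_0$, with $S=\{z=0\}$. By the Gauss lemma, $\psi=\frac12\operatorname{dist}(\cdot,S)^2$ has gradient
\[
\cR=z^j\,\partial/\partial z^j.
\]
The next lemma is a form of the fact, due to Kotov and Strobl \cite{KS,KS2}, that the foliation is Riemannian.

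\begin{lemma}\label{lem:psi}
We have $\rho_a\psi=0$.
\end{lemma}

\begin{proof}
Computing modulo the $A^b$ and using $\cL_a\Theta^i\in\cH^1$, we find $\cL_a\Theta^i=(\partial_j\rho^i_a-\rho^i_b\omega^b_{aj})\Theta^j$. So \eqref{eq:metric} reads $(\pounds_{\rho_a}g)(U,U)=2\omega^b_a(U)\,g(\rho_b,U)$ for $U\in TM$. Along a geodesic $c(t)$ this gives
\[
\frac{d}{dt}g(\rho_a,\dot c)=\omega^b_a(\dot c)\,g(\rho_b,\dot c).
\]
If $c$ starts orthogonally to $S$, the initial value of this linear system is zero. Hence $g(\rho_a,\cR)=0$.
\end{proof}

\begin{proposition}\label{prop:Z}
There is a derivation $Z$ of $W$ of degree zero, commuting with $d$, such that:
\begin{enumerate}[(i)]
\item $Z=\cR$ on $W^0$.
\item $[Z,\cI]\subset\cI$.
\item The coefficients of $ZA^a$ and of $[Z,\iota_a]$ vanish on $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:psi}, $d\psi=\partial_i\psi\,\Theta^i$ belongs to $\cH^1$ and $\cL_ad\psi=0$. Define a derivation $h$ of degree $-1$ by
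\[
hA^a=0,\qquad h\Theta^i=(d\psi,\Theta^i)=\cR^i,\qquad hG^a=0,
\]
and put $Z=[d,h]$. Then $Z$ commutes with $d$ and $Z\phi^i=h\,d\phi^i=\cR^i$, which is $(i)$.

The derivation $[h,\cL_a]$ annihilates $\cH^1$, by \eqref{eq:metric} and the invariance of $d\psi$. It annihilates $\cH^2$ because $\cL_a$ preserves this module. So it belongs to $\cI$ by \eqref{eq:I}. On the other hand, $[h,\iota_a]$ annihilates all the generators, and therefore
\[
0=[d,[h,\iota_a]]=[Z,\iota_a]-[h,\cL_a].
\]
This proves $(ii)$. Finally, $h=\cR^i\partial/\partial\Theta^i$ vanishes on $S$. Hence so do $ZA^a=h\,dA^a$ and $[Z,\iota_a]A^b=-\iota_aZA^b$.
\end{proof}

\begin{lemma}\label{lem:frames}
The module $\cI$ has a frame that commutes with $Z$. There are $\hat A^a\in W^1$ with $Z\hat A^a=0$ such that $dy,dz,\hat A$ is a frame of $W^1$.
\end{lemma}

\begin{proof}
Note that $Z\,dy=0$ and $Z\,dz=dz$. By Proposition \ref{prop:Z}, the operators induced by $Z$ on $\cI$ and on $W^1/\langle dz\rangle$ have the form $z^j(\partial/\partial z^j+\Gamma_j)$ in the frames $\iota_a$ and $(dy,A)$, for smooth matrices $\Gamma_j$. This is the covariant derivative along $\cR$ for the connection $d+\Gamma_jdz^j$. Parallel transport along the rays $t\mapsto(y,tz)$ gives smooth frames that it annihilates.

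This proves the first claim. It also gives $\tilde A^a\in W^1$ that complete $dy,dz$ to a frame and satisfy $Z\tilde A^a=b^a_j\,dz^j$. The functions $c^a_j=\int_0^1b^a_j(y,tz)\,dt$ solve $\cR c^a_j+c^a_j=b^a_j$, so we may take $\hat A^a=\tilde A^a-c^a_j\,dz^j$.
\end{proof}

\subsection{The normal form}

\begin{theorem}[Flattening]\label{thm:flat}
After a change of fields taking $\phi_0$ to the origin and a change of frame of $\cI$, the canonical gauge symmetry of a positive consistent Lagrangian is that of a standard model.
\end{theorem}

\begin{proof}
A smooth function $c$ with $\cR c=0$ depends only on $y$. If $\cR c=c$, it is linear in $z$, and if $\cR c=-c$, it vanishes. By Lemma \ref{lem:frames}, the spaces
\begin{gather*}
\cI_0=\{s\in\cI:[Z,\iota_s]=0\},\qquad\mathcal W_0=\{\beta\in W^1:Z\beta=0\},\\
\mathcal N=\{c\in W^0:Zc=c\}
\end{gather*}
are therefore free $C^\infty(S)$-modules. Their bases are a frame of $\cI$, the forms $dy,\hat A$, and the functions $z$, respectively. For $s\in\cI_0$, the operator $\cL_s$ commutes with $Z$, so it acts on the three modules. It acts on functions of $y$ as the vector field $\rho(s)|_S$, and these vector fields span $TS$.

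We first choose $s_1,\dots,s_q\in\cI_0$ with $\rho(s_\alpha)|_S=\partial/\partial y^\alpha$ and $[s_\alpha,s_{\alpha'}]_\cI=0$. Suppose that $s_1,\dots,s_j$ are given. The operators $[s_\alpha,\cdot]_\cI$ define a flat partial connection on $\cI_0$ in the directions $y^1,\dots,y^j$. Choose $s_{j+1}$ with anchor $\partial/\partial y^{j+1}$ over $\{y^1=\dots=y^j=0\}$ and extend it by parallel transport. Its anchor commutes with $\partial/\partial y^1,\dots,\partial/\partial y^j$, so it is $\partial/\partial y^{j+1}$ on all of $S$.

The operators $\cL_{s_\alpha}$ now define flat connections on $\cI_0$, $\mathcal W_0$ and $\mathcal N$. Let $\mathfrak e$, $\fw$ and $\mathfrak n$ be their spaces of parallel sections, of dimensions $r$, $q+r$ and $m-q$. A basis of $\mathfrak e$ is a frame of $\cI$. A basis of $\mathfrak n$ completes $y$ to a coordinate system, and its differentials complete a basis of $\fw$ to a frame of $W^1$. Moreover, $\mathfrak e$ is a Lie algebra acting on $\fw$ and $\mathfrak n$, the $s_\alpha$ are central in it, and $dy^\alpha\in\fw$.

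For $s\in\mathfrak e$ and $\beta\in\fw$, the function $\iota_s\beta$ is annihilated by $Z$ and by the $\cL_{s_\alpha}$, so it is constant. If $\iota_s\fw=0$, then $\iota_s$ annihilates $W^1$ at $\phi_0$, since $\rho(s)$ is tangent to $S$. This forces $s(\phi_0)=0$, and hence $s=0$. Put
\[
\fk=\{s\in\mathfrak e:\iota_sdy=0\},\qquad\fw'=\{\beta\in\fw:\iota_{s_\alpha}\beta=0\text{ for all }\alpha\}.
\]
Then $\fk$ is a subalgebra complementary to the $s_\alpha$, and $\fw'$ is a $\fk$-submodule complementary to the $dy^\alpha$. The pairing gives an exact sequence of $\fk$-modules
\begin{equation}\label{eq:sequence}
0\to T^*\to\fw'\to\fk^*\to0,
\end{equation}
which defines a representation $T$ of dimension $q$.

We now use positivity. For $s\in\fk$ we have $\rho(s)(\phi_0)=0$. So $\cL_s$ acts on the fibers at $\phi_0$ of $\cH^1$ and of $W^2/W^1W^1\simeq\cH^2$, and these actions are orthogonal by \eqref{eq:metric}. The differential $d$ embeds $\mathfrak n$ equivariantly in the first fiber, since $\rho_ac=0$ on $S$ for $c\in\mathfrak n$. It maps $\fw'$ equivariantly and isomorphically onto the second one, since a basis of $\fw'$ is a frame of $W^1/\langle d\phi\rangle$. Hence $N=\mathfrak n^*$ and $\fw'$ are orthogonal representations. It follows that \eqref{eq:sequence} splits, that $T$ is orthogonal and that $\fk$ is compact.

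The inclusions of $\fk^*$ and $T^*$ in $W^1$, and of $\mathfrak n$ in $W^0$, define elements $\cA\in W^1\otimes\fk$, $w\in W^1\otimes T$ and $z\in W^0\otimes N$. The last of these replaces the previous normal coordinates. By construction, for $\xi\in\fk$,
\begin{gather*}
\iota_\xi\cA=\xi,\qquad\iota_\xi w=0,\qquad\cL_\xi y=0,\\
\cL_\xi\cA=-[\xi,\cA],\qquad\cL_\xi w=-\xi w,\qquad\cL_\xi z=-\xi z.
\end{gather*}
The operators $\iota_{s_\alpha}$ and $\cL_{s_\alpha}$ annihilate $\cA$, $w$ and $z$, and $\cL_{s_\alpha}y^{\alpha'}=\delta_\alpha^{\alpha'}$. Thus \eqref{eq:cartan} becomes \eqref{eq:standard}. To conclude, identify $\R^q$ linearly with $T$ and put $B=w-dy-\cA y$. The components of $(\cA,B)$ form a frame of $W^1/\langle d\phi\rangle$, so $(\phi,A)\mapsto(y,z,\cA,B)$ is a change of fields.
\end{proof}

\section{The uniqueness theorem}\label{sec:main}

\begin{theorem}[Uniqueness of Yang--Mills--Higgs theory]\label{thm:main}
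Let $n\geq4$, and let $L(\phi,d\phi,A,dA)$ be a smooth $\mathfrak{so}(V)$-invariant Lagrangian for $m$ scalar fields and $r$ 1-forms, defined near a constant configuration $o=(\phi_0,0,0,0)$. Suppose that the matrices $g(\phi_0)$ and $\kappa(\phi_0)$ in \eqref{eq:kinetic} are positive definite. Then the following assertions are equivalent near $o$:
\begin{enumerate}[(i)]
\item The Lagrangian is consistent.
\item The Lagrangian has a gauge symmetry \eqref{eq:gauge}.
\item There are a compact Lie algebra $\fk$, orthogonal representations $T$ and $N$, and a change of fields onto the standard model of \S\ref{sec:standard}, taking $\phi_0$ to the origin, such that
\begin{equation}\label{eq:normalform}
L\,v=l(z,Dz,w,Dw,F)\,v+\mathrm{CS}_P(\cA)+d\gamma.
\end{equation}
Here $l$ is a $\fk$-invariant function, $\gamma\in W^{n-1}$, and $P$ is an invariant polynomial on $\fk$ of degree $(n+1)/2$, which is zero for even $n$.
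\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of $(i)$ and $(ii)$ is Proposition \ref{prop:noether}. The right-hand side of \eqref{eq:normalform} has the ordinary gauge symmetry of the standard model, so $(iii)$ implies $(i)$ by Lemma \ref{lem:intrinsic}.

Assume $(i)$. Write $L\,v=\ell\,v+\tau$ as in Proposition \ref{prop:split}, and pass to the fields of Theorem \ref{thm:flat}. The values of $\eta,d\eta,\xi,d\xi$ at a point are arbitrary, and $z,Dz,w,Dw,F$ transform linearly under $\xi$ alone. Hence $\delta_\epsilon\ell=0$ says that $\ell$ is independent of $y$, $dy$ and $\cA$, and that it is a $\fk$-invariant function of the remaining coordinates.

For $\tau$ we use the homotopy argument of the covariant Poincar\'e lemma (cf.\ \cite{BBH}). Call an element of $W$ \emph{basic} if all the $\iota_s$ and $\cL_s$ annihilate it. The basic elements are the $\fk$-invariant wedge polynomials in $Dz,w,Dw,F$ with coefficients depending on $z$. The element $d\tau$ is basic, since it is closed and $\iota_ad\tau=0$.

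Let $j$ be the derivation of degree $-1$ with $j\,dz=z$ and $j\,dw=w$ that annihilates $dy,\cA,d\cA$ and $w$. Then $jDz=z$, $jDw=w$ and $jF=0$, so $j$ preserves basic elements. So do the maps $m_t$ induced by $(z,w)\mapsto(tz,tw)$, whose generator is $[d,j]$. Therefore
\[
d\tau=m_0(d\tau)+d\beta,\qquad\beta=\int_0^1m_t(j\,d\tau)\,\frac{dt}{t},
\]
and $\beta$ is basic. The integrand is smooth at $t=0$ because $m_0\circ j=0$. The basic element $m_0(d\tau)$ equals $P(F)$ for an invariant polynomial $P$. Hence $\tau-\beta-\mathrm{CS}_P(\cA)$ is closed. Scaling all the generators shows in the same way that $W$ has no cohomology in positive degree, so this element equals $d\gamma$. We obtain \eqref{eq:normalform} with $l=\ell+\beta/v$.
\end{proof}

\begin{remark}
If $L$ is polynomial in $(d\phi,A,dA)$, then \eqref{eq:normalform} holds for all values of these variables, and only $\phi$ is restricted. Since the identity is pointwise, it also holds on any oriented pseudo-Riemannian manifold of the given signature.
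\end{remark}

\begin{corollary}[Curved gauge theories]\label{cor:curved}
Consider a curved Yang--Mills--Higgs theory \eqref{eq:curved} over a manifold $M$, with $g$ and $\kappa$ positive definite.
\begin{enumerate}[(i)]
\item Its gauge symmetry is flat near every point of $M$. In particular, its Lie algebroid is locally the action algebroid of $\fk\ltimes T$ on $T\oplus N$, and the structure functions can be made constant.
\item If $(M,g)$ is complete, simply connected and of non-positive sectional curvature, and the anchor vanishes at some point, then the theory can be flattened over all of $M$, with $T=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The data of the theory do not depend on $n$, so we may take $n=4$. Then $(i)$ follows from Proposition \ref{prop:noether} and Theorem \ref{thm:flat}. In $(ii)$, take for $S$ the point where the anchor vanishes. The normal coordinates are global by the Cartan--Hadamard theorem. Section \ref{sec:flat} then only uses linear differential equations and integrals along rays, so its constructions are valid on all of $M$.
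\end{proof}

After flattening, $G$ may still differ from the usual curvature by an equivariant term quadratic in the covariant derivatives of the scalars. This is an ordinary gauge invariant coupling, and it is part of $l$.

\begin{remark}
Let $\mathsf G$ be a Lie group with Lie algebra $\mathfrak g=\fk\ltimes T$. The transformations \eqref{eq:standard} are the infinitesimal form of the fibered action of the Lie group bundle $\mathcal G=J^1(X,\mathsf G)$ on the bundle $(T\oplus N)\times(T^*X\otimes\mathfrak g)$, and $l$ is infinitesimally invariant under $H=J^2(X,\mathsf G)\subset J^1\mathcal G$. Hence, locally, the symmetry of every positive consistent theory, curved or not, is of the Yang--Mills type considered in \cite[\S7]{CR}.
\end{remark}

\section{Examples}\label{sec:examples}

We first make the normal form explicit in one case. We then show that neither the bound on the dimension nor positivity can be omitted from Theorem \ref{thm:main}. We write $|\beta|^2=\langle\beta,\beta\rangle$.

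\subsection{The model of Kotov and Strobl}

The example in \cite{KS} has two scalars $z,y$, one 1-form $A$ and a parameter $\lambda$. With $\Theta=dy-A$, it reads
\begin{gather*}
L=-\tfrac12|dz|^2-\tfrac12e^{\lambda zy}\left(|\Theta|^2+|G|^2\right)-\mathcal V(z),\\
G=dA+\tfrac\lambda2\left(z\,dy\wedge A-y\,dz\wedge\Theta\right).
\end{gather*}
Its gauge symmetry is $\delta z=0$, $\delta y=\epsilon$, $\delta A=d\epsilon+\frac\lambda2\epsilon z\Theta$, and the connection $\omega=\frac\lambda2z\,dy$ is curved for $\lambda\neq0$. Here $\fk=0$. The 1-form $w=e^{\lambda zy/2}\Theta$ is gauge invariant, and $dw=-e^{\lambda zy/2}G$. Therefore
\[
L=-\tfrac12|dz|^2-\mathcal V(z)-\tfrac12|w|^2-\tfrac12|dw|^2.
\]
For every $\lambda$, this is a scalar field together with a free massive vector field.

\subsection{Dimension three}

The following model is the three-dimensional version of the theory of Freedman and Townsend \cite{FT} (see also \cite{An}). Let $n=3$ and $m=0$, and let $A,U$ be $\mathfrak{su}(2)$-valued 1-forms. Using an invariant inner product $(\cdot,\cdot)$, consider
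\[
(dA\wedge U)+\tfrac12(A\wedge[U,U])\pm\tfrac12|U|^2v .
\]
By the Bianchi identity for $U$, it is invariant up to an exact form under $\delta A=d\epsilon+[U,\epsilon]$, $\delta U=0$. Near $A=0$ the equation for $U$ is algebraic and has a unique solution, which is $\pm\star dA$ at $A=0$. Eliminating $U$ gives a Lagrangian $L(A,dA)$ with a gauge symmetry, and $L$ is positive for one choice of the sign.

Proposition \ref{prop:noether} and the proof of Lemma \ref{lem:intrinsic} remain valid for $n=3$, $m=0$. So $L$ is consistent, and its canonical gauge symmetry depends on $dA$. It is not natural, and hence assertion $(iii)$ of Theorem \ref{thm:main} fails.

\subsection{A curved theory that is nowhere flat}

The algebraic construction below is modelled on the quadratic extensions of Lie algebras \cite{KO}, applied to data for which the Jacobi identity is obstructed.

Let $\ft=\R t_0\oplus\mathbb C^2$ and $\mathfrak a=\mathbb C$, regarded as real vector spaces. Let $\mathfrak h=\ft\oplus\mathfrak a$ be the Lie algebra whose non-zero brackets are
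\[
[t_0,x]_{\mathfrak h}=ix,\qquad[t_0,a]_{\mathfrak h}=2ia,\qquad[x,x']_{\mathfrak h}=\det(x,x')\in\mathfrak a,
\]
for $x,x'\in\mathbb C^2$ and $a\in\mathfrak a$. Its center is trivial. On $\fv=\ft\oplus\mathfrak a\oplus\ft^*$, let $\kappa$ be the sum of the duality pairing and of $\operatorname{Re}(a\bar a')$. It has signature $(7,5)$. Let $\Phi$ be the alternating 3-form on $\fv$ whose only non-zero components, up to permutations, are
\begin{gather*}
\Phi(t,t',\theta)=\kappa([t,t']_{\mathfrak h},\theta),\qquad
\Phi(t,t',a)=\kappa([t,t']_{\mathfrak h},a),\\
\Phi(t,a,a')=\kappa([t,a]_{\mathfrak h},a'),
\end{gather*}
for $t,t'\in\ft$, $a,a'\in\mathfrak a$ and $\theta\in\ft^*$. Define a skew bracket on $\fv$ by $\kappa([e,e'],e'')=\Phi(e,e',e'')$. Then $\ft^*$ and $\fk=\mathfrak a\oplus\ft^*$ are ideals, $\fk^\perp=\ft^*$, and $\fv/\ft^*=\mathfrak h$.

The failure of the Jacobi identity is measured by the alternating 4-form
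\[
\mathrm{Jac}(e_1,e_2,e_3,e_4)=\sum_{\text{cyclic in }1,2,3}\kappa\left([e_1,e_2],[e_3,e_4]\right).
\]
Since $\mathfrak h$ is a Lie algebra, it vanishes when $e_4\in\fk$, and hence when any argument lies in $\fk$. So $\fk$ acts on $\fv$ by derivations. On the other hand, for the vectors $x_1=(1,0)$, $x_2=(0,1)$, $x_3=(i,0)$, $x_4=(0,i)$ of $\mathbb C^2$,
\begin{equation}\label{eq:jac}
\mathrm{Jac}(x_1,x_2,x_3,x_4)=\kappa(1,-1)+\kappa(-i,i)=-2.
\end{equation}

Take $\ft$-valued scalars $y$ and a $\fv$-valued 1-form $A$. Put $\tilde A=A-dy$ and $G=d\tilde A+\frac12[\tilde A,\tilde A]$, and let $w$ be the $\ft$-component of $\tilde A$. With any positive inner product on $\ft$, define
\begin{equation}\label{eq:example}
L=-\tfrac12|w|^2-\tfrac12\kappa_{ab}\langle G^a,G^b\rangle .
\end{equation}
For $\epsilon=\eta+\xi$ with values in $\ft\oplus\fk$, set $\delta y=\eta$ and $\delta A=d\epsilon+[\tilde A,\xi]$. Then $\delta w=0$ and $\delta G=[G,\xi]$, so $\delta L=0$. Thus \eqref{eq:example} is a curved Yang--Mills--Higgs theory with $m=5$, $r=12$, $g$ positive definite and $\kappa$ nondegenerate.

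\begin{theorem}
The Lagrangian \eqref{eq:example} does not acquire an ordinary gauge symmetry under any change of fields, near any point $\phi_0$.
\end{theorem}

\begin{proof}
Suppose that it does, with Lie algebra $\mathfrak g$ and $A'=\Lambda A+\lambda\,dy$. By Lemma \ref{lem:intrinsic}, both symmetries have the same module $\cI$. If $s\in\cI$ and $\rho(s)(\phi_0)=0$, then $\iota_s$ and $\cL_s$ act on the fiber of $W^1/\langle dy\rangle$ at $\phi_0$, in a way that depends only on $s(\phi_0)$. For $s=\xi\in\fk$ these actions are $\iota_sA=\xi$ and $\cL_sA=-[\xi,A]$. In the ordinary description they satisfy $\cL_sA'=-[\iota_sA',A']_{\mathfrak g}$. Pulling back the bracket of $\mathfrak g$ by $\Lambda(\phi_0)$, we obtain a Lie bracket $[\cdot,\cdot]'$ on $\fv$ that agrees with $[\cdot,\cdot]$ on $\fk\times\fv$.

Let $b=[\cdot,\cdot]'-[\cdot,\cdot]$. The ideal $\fk$ acts by derivations of both brackets, and $b$ vanishes when one argument lies in $\fk$. So the values of $b$ commute with $\fk$. If $[e,\fk]=0$, then $[e,\fv]\subset\fk^\perp=\ft^*$. This means that $e$ is central modulo $\ft^*$, and hence $e\in\ft^*$. Thus $b$ takes values in $\ft^*$. Since $[x_i,x_j]\in\fk$, it follows that
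\[
\kappa\left([[x_1,x_2]',x_3]',x_4\right)=\kappa\left([x_1,x_2]+b(x_1,x_2),[x_3,x_4]\right)=\kappa\left([x_1,x_2],[x_3,x_4]\right),
\]
and likewise for the cyclic permutations of $x_1,x_2,x_3$. The Jacobi identity for $[\cdot,\cdot]'$ now contradicts \eqref{eq:jac}.
\end{proof}

\end{document}
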